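\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{A Short Proof of the Threshold Theorem for Testing\\ Community Structure in Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yuan, Liu, Feng and Shang gave signal-to-noise ratio (SNR) thresholds for testing a two-community $m$-uniform hypergraph of bounded degree against an Erd\H{o}s--R\'enyi hypergraph. We give a short, self-contained proof of their theorem, with one necessary correction. There are three parts. First, a single second moment calculation gives indistinguishability on a range that contains both of their ranges, and a resampling argument makes the contiguity mutual. Second, their distinguishability assertion follows from Chebyshev's inequality: as printed for $m\le4$, and with its constant doubled for all $m$. Third, we show that the printed assertion is false for every $m\ge5$, and that the doubled constant is optimal as $m\to\infty$. The same calculation shows that the threshold is exactly $1$ for $m\le5$. The proofs use neither small subgraph conditioning nor any limit theorem.
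\end{abstract}

\section{Introduction.}

Before searching a network for communities, one would like to know whether it has any. For hypergraphs, Yuan, Liu, Feng and Shang \cite{YLFS} studied this question as a test of a block model against a model without communities. The result they single out, their Theorem 2.6, locates the SNR at which testing becomes possible for two communities and bounded degree. The aim of this paper is a simple proof of that result.

\subsection{Review of the Model and Relevant Literature.}

Fix an integer $m\ge2$ and constants $a>b>0$, and put
\[
M=2^{m-1},\qquad d=\frac{a+(M-1)b}{M},\qquad p=\frac{d}{n^{m-1}}.
\]
We observe a hypergraph $A=(A_e)$, where $e$ ranges over the $m$-subsets of $[n]$ and $A_e\in\{0,1\}$. Under $H_0$, the $A_e$ are independent Bernoulli$(p)$ variables. Under $H_1$, a labeling $\sigma\in\{\pm1\}^n$ is drawn uniformly. Given $\sigma$, the $A_e$ are independent, with mean $a/n^{m-1}$ if $e$ is \emph{monochromatic} ($\sigma$ is constant on $e$) and mean $b/n^{m-1}$ otherwise. Write $\PP_0,\PP_1$ for the two laws of $A$ and $L=d\PP_1/d\PP_0$. The SNR is
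\[
\kappa=\frac{(a-b)^2}{M\,(m-2)!\,[a+(M-1)b]}.
\]

We write $\PP\lhd\mathbb{Q}$ (contiguity) if $\mathbb{Q}(F_n)\to0$ implies $\PP(F_n)\to0$ for all sequences of events $F_n$. As in \cite{YLFS}, the hypotheses are \emph{indistinguishable} if $\PP_1\lhd\PP_0$ and $\PP_0\lhd\PP_1$. They are \emph{distinguishable by the likelihood ratio test} if the test that rejects when $L>1$ has both error probabilities tending to zero. Define
\[
\gamma_m=\frac{m(m-1)}{2^{m-1}-1},\qquad N_m=\frac{3^m+(-1)^m}{4}-2^{m-1}+\frac12 .
\]
Theorem 2.6 of \cite{YLFS} makes three assertions for every $m\ge2$.
\begin{itemize}
\item[(A)] The hypotheses are indistinguishable when $\kappa<2^{2-m}$.
\item[(B)] The hypotheses are indistinguishable when $\kappa<m(m-1)/(2N_m)$.
\item[(C)] Every $\kappa_0>\gamma_m\log2$ is the SNR of some pair $a>b>0$ for which the hypotheses are distinguishable by the likelihood ratio test.
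\end{itemize}

The proof of (A) and (B) in \cite{YLFS} truncates one of two labelings and estimates the resulting polynomial case by case, separately for the two ranges. It establishes the direction $\PP_1\lhd\PP_0$. The usual route to the other direction is small subgraph conditioning \cite{J95}, which needs the joint limit law of the cycle counts and the exact limit of the second moment; see \cite{MNS,BMNN} for graphs. For hypergraphs, Mossel, Sly and Sohn \cite{MSS} used that method, with a truncation on posterior overlaps, to prove mutual contiguity below the weak recovery threshold. Together with the non-reconstruction theorem of Gu and Polyanskiy \cite{GP}, this covers $\kappa<1$ for $m=3,4$.

The proof of (C) in \cite{YLFS} loses a factor of two in its final Taylor expansion. This was pointed out in a footnote by Gu and Pandey \cite{GPa}. Separately, \cite[Theorem 2.2]{YLFS} gives distinguishability for $\kappa>1$, using cycles of growing length and a normal limit theorem based on high moments.

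\subsection{Our Contributions.}

Theorem \ref{main} gives (A) and (B) with mutual contiguity, (C) for $m\le4$, and the corrected form of (C) for all $m$. Its proof rests on three simplifications.

First, we truncate \emph{both} labelings to be nearly balanced, as Banks, Moore, Neeman and Netrapalli \cite{BMNN} did for graphs. The second moment then depends on a single overlap, and the case analysis disappears.

Second, a model is a noisy copy of a model with slightly larger SNR. Reverse hypercontractivity therefore turns one-sided contiguity at the larger SNR into the missing direction at the smaller one. The inequality is due to Mossel, Oleszkiewicz and Sen \cite{MOS}, and we prove the form we need in a few lines. We have not seen it used for this purpose before.

Third, the two tests need only a mean and a variance. The statistics are not ours: cycle counts come from \cite{MNS,YLFS}, and bounding $L$ below by its planted term comes from \cite{YLFS}.

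Assertion (C) cannot be proved as printed for $m\ge5$, because it is false. This is shown in Theorem \ref{sharp}, by adapting the noise conditioning method of Perry, Wein and Bandeira \cite{PWB} from Gaussian tensors to sparse hypergraphs. The proof of Theorem \ref{main} does not use Theorem \ref{sharp}.

Section \ref{sec:results} states the results, Section \ref{sec:discussion} discusses what remains open, and Section \ref{sec:proofs} contains the proofs.

\section{Main Results.}\label{sec:results}

We first state the threshold theorem and then examine the constant in (C).

\subsection{The Threshold Theorem.}

\begin{Theorem}\label{main}
For every $m\ge2$, the following hold.
\begin{enumerate}
\item If $\kappa<\gamma_m/2$, then $H_0$ and $H_1$ are indistinguishable.
\item If $\kappa>1$, then $H_0$ and $H_1$ are distinguishable by the likelihood ratio test.
\item Every $\kappa_0>2\gamma_m\log2$ is the SNR of some pair $a>b>0$ for which $H_0$ and $H_1$ are distinguishable by the likelihood ratio test.
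\end{enumerate}
\end{Theorem}

Part 1 contains (A), because $\gamma_m/2=m(m-1)/(2^m-2)\ge2^{2-m}$. It contains (B), because
\[
N_m=\sum_{j\ge1}\binom{m}{2j}(2^{2j-1}-1)\ \ge\ \sum_{j\ge1}\binom{m}{2j}=2^{m-1}-1 .
\]
Since $\gamma_2=\gamma_3=2$, Parts 1 and 2 give the sharp threshold $\kappa=1$ for $m=2,3$. Since also $\gamma_4=12/7$, we have $\gamma_m\log2>1$ for $m\le4$. In these cases Part 2 gives (C) exactly as printed, for every pair $a>b>0$ with SNR $\kappa_0$.

Part 3 is (C) with the lost factor restored. The bounds in Parts 1 and 3 differ by the constant factor $4\log2$, whereas those in (A) and (C) differ by a factor of order $m^2$.

\subsection{The Constant in Assertion (C).}

\begin{Theorem}\label{sharp}
The hypotheses $H_0$ and $H_1$ are indistinguishable in each of the following cases.
\begin{enumerate}
\item $m=4$ and $\kappa<1$.
\item $m\ge5$ and $\kappa<3\gamma_m/4$.
\item $\kappa<(2-\varepsilon)\gamma_m\log2$ and $m\ge m_0(\varepsilon)$, where $\varepsilon>0$ is arbitrary.
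\end{enumerate}
\end{Theorem}

Theorem \ref{sharp} holds for all pairs $a>b>0$ in the stated ranges. As $\log2<3/4$, Part 2 shows that (C) fails for every $m\ge5$ and every $\kappa_0\in(\gamma_m\log2,\,3\gamma_m/4)$. Thus (C) is true if and only if $m\le4$. By Part 3, the factor $2$ in Theorem \ref{main} cannot be replaced by any smaller constant. Table \ref{tab} compares the bounds.

\begin{table}[ht]
\centering
\caption{\it\footnotesize SNR bounds, rounded to three decimals.}\label{tab}
\smallskip
\begin{tabular}{lccccc}
\hline\hline
$m$ & 3 & 4 & 5 & 6 & 7\\
\hline
Indistinguishable below, by (A) and (B) & 1 & 0.462 & 0.222 & 0.099 & 0.043\\
Indistinguishable below, by Theorem \ref{main} & 1 & 0.857 & 0.667 & 0.484 & 0.333\\
Indistinguishable below, by Theorem \ref{sharp} & -- & 1 & 1 & 0.726 & 0.500\\
Constant printed in (C) & 1.386 & 1.188 & 0.924 & 0.671 & 0.462\\
Distinguishable pairs exist above, by Theorem \ref{main} & 1 & 1 & 1 & 1 & 0.924\\
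\hline
\end{tabular}
\end{table}

\begin{Remark}
Since $\gamma_5=4/3$, the threshold is exactly $\kappa=1$ for all $2\le m\le5$. The case $m=4$ is known from \cite{GP,MSS}. For $m=5$, the corresponding weak recovery threshold was found for small and for large degrees in \cite{GP,GPa}; the testing statement for all degrees appears to be new. Part 3 is a sparse analogue of the result in \cite{PWB} for $\pm1$ spikes in tensors of large order.
\end{Remark}

\section{Discussion.}\label{sec:discussion}

Two questions are not settled here. The first is the best constant in (C) for a fixed $m\ge6$. Our results place it between $3\gamma_m/4$ and $\min\{1,2\gamma_m\log2\}$, and determine it only asymptotically in $m$. The second is the limit law of $L$. Small subgraph conditioning provides that law \cite{MSS}, while resampling gives contiguity alone. In exchange, resampling needs no information about cycles and no exact second moment.

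\section{Proof of Main Results.}\label{sec:proofs}

It is convenient to replace $(a,b)$ by $d>0$ and $\theta=(a-b)/(Md)\in(0,1)$. Then
\[
a=d(1+(M-1)\theta),\qquad b=d(1-\theta),\qquad \kappa=\frac{d\theta^2}{(m-2)!}.
\]
We also put $\nu=d/m!$ and $\beta=\kappa/\gamma_m=\nu\theta^2(M-1)$. Let
\[
h_e(\sigma)=M\,\one\{e\text{ is monochromatic}\}-1 .
\]
Under the conditional law $\PP_\sigma$ of $A$ given $\sigma$, the variable $A_e$ has mean $p(1+\theta h_e(\sigma))$. Hence
\begin{equation}\label{L}
L=2^{-n}\sum_\sigma L_\sigma,\qquad
L_\sigma=\frac{d\PP_\sigma}{d\PP_0}=\prod_e\Big(1+\theta h_e(\sigma)\frac{A_e-p}{1-p}\Big).
\end{equation}
For $e=\{i_1,\dots,i_m\}$, we have
\begin{equation}\label{h}
h_e(\sigma)=\frac12\prod_{j=1}^m(1+\sigma_{i_j})+\frac12\prod_{j=1}^m(1-\sigma_{i_j})-1=\sum_J\prod_{j\in J}\sigma_{i_j},
\end{equation}
where $J$ ranges over the $M-1$ nonempty subsets of $[m]$ of even size.

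Given $K\ge1$, call $\sigma$ \emph{balanced} if $|\sum_i\sigma_i|\le K\sqrt n$. By Chebyshev's inequality, a uniform labeling is balanced with probability at least $1-K^{-2}$. For two labelings $\sigma,\tau$, let $\rho=n^{-1}\sum_i\sigma_i\tau_i$ be their overlap. Define
\[
g(\rho)=\frac1{M-1}\sum_{j\ge1}\binom{m}{2j}\rho^{2j},\qquad
I(\rho)=\frac{1+\rho}2\log(1+\rho)+\frac{1-\rho}2\log(1-\rho).
\]
The coefficients of $g$ sum to one, so $g(\rho)\le\rho^2$. The power series of $I$ has nonnegative coefficients and begins with $\rho^2/2+\rho^4/12$.

Throughout, $n$ is large, and implied constants may depend on the fixed parameters, including $K$, but not on $n,\sigma,\tau$. We often use $p\binom nm=\nu n+O(1)$ and $p^2\binom nm=O(1)$.

\subsection{Proof of Theorem \ref{main}, Part 1.}\label{sec:part1}

The direction $\PP_1\lhd\PP_0$ uses the following two lemmas.

\begin{Lemma}\label{overlap}
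For balanced $\sigma$ and $\tau$,
\[
p\sum_eh_e(\sigma)=O(1),\qquad p\,\theta^2\sum_eh_e(\sigma)h_e(\tau)=n\beta g(\rho)+O(1).
\]
\end{Lemma}

\begin{proof}
Let $x,y=O(n^{-1/2})$ be the averages of the entries of $\sigma$ and $\tau$. Up to an error $O(1/n)$, an average over $e$ equals the average over all $(i_1,\dots,i_m)\in[n]^m$. By (\ref{h}), the latter averages of $h_e(\sigma)$ and $h_e(\sigma)h_e(\tau)$ are
\[
\sum_Jx^{|J|}\qquad\text{and}\qquad\sum_{J,J'}\rho^{|J\cap J'|}x^{|J\setminus J'|}y^{|J'\setminus J|}.
\]
The first sum is $O(1/n)$. Two distinct sets of even size differ in at least two elements, so every term with $J\ne J'$ is $O(1/n)$. The terms with $J=J'$ add up to $(M-1)g(\rho)$. Multiplying by $p\binom nm$ finishes the proof.
\end{proof}

The next lemma is the standard truncated second moment criterion. In this subsection, $G_\sigma$ will be the set of all hypergraphs.

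\begin{Lemma}\label{criterion}
Let $G_\sigma$ be sets of hypergraphs with $\min_\sigma\PP_\sigma(G_\sigma)\to1$, and let $0\le\lambda<1$. Suppose that, for every $K$ and all balanced $\sigma,\tau$,
\[
\EE_0[L_\sigma L_\tau\one_{G_\sigma\cap G_\tau}]\le\exp\{\lambda nI(\rho)+O(1)\}.
\]
Then $\PP_1\lhd\PP_0$.
\end{Lemma}

\begin{proof}
For independent uniform $\sigma,\tau$, the overlap is an average of $n$ fair signs. The Chernoff bound gives $\PP(nI(\rho)>t)\le2e^{-t}$ for $t\ge0$, and so $\EE e^{\lambda nI(\rho)}\le2/(1-\lambda)$. Therefore
\[
\widetilde L=2^{-n}\sum_{\sigma\text{ balanced}}L_\sigma\one_{G_\sigma}
\]
satisfies $\EE_0\widetilde L^2=O(1)$. Also $\widetilde L\le L$ and $\EE_0(L-\widetilde L)\le K^{-2}+o(1)$. If $\PP_0(F_n)\to0$, then Cauchy--Schwarz gives
\[
\PP_1(F_n)\le\EE_0(L-\widetilde L)+\big(\EE_0\widetilde L^2\cdot\PP_0(F_n)\big)^{1/2}\le K^{-2}+o(1).
\]
Let $K\to\infty$.
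\end{proof}

By (\ref{L}), the inequality $1+t\le e^t$ and Lemma \ref{overlap}, balanced $\sigma,\tau$ satisfy
\begin{equation}\label{second}
\EE_0[L_\sigma L_\tau]=\prod_e\Big(1+\frac{p\,\theta^2}{1-p}h_e(\sigma)h_e(\tau)\Big)\le\exp\{n\beta g(\rho)+O(1)\}.
\end{equation}
Since $g(\rho)\le\rho^2\le2I(\rho)$, Lemma \ref{criterion} gives $\PP_1\lhd\PP_0$ whenever $2\beta<1$, that is, whenever $\kappa<\gamma_m/2$.

For the other direction we use a form of reverse hypercontractivity \cite{MOS}. Its exponent does not depend on $p$ or on the number of coordinates. For $0<r<1$, an \emph{$r$-copy} of a binary vector is obtained by keeping each coordinate with probability $r$ and otherwise replacing it by a fresh Bernoulli$(p)$ variable, independently over coordinates.

\begin{Lemma}\label{rhc}
Let $X$ have independent Bernoulli$(p)$ coordinates with $0<p\le1/2$, and let $Y$ be an $r$-copy of $X$. For every integer $q\ge1+2/(1-r)^2$ and all functions $U,V\ge0$,
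\[
\EE[U(X)^qV(Y)^q]\ge\big(\EE U(X)\cdot\EE V(Y)\big)^q.
\]
\end{Lemma}

\begin{proof}
It suffices to treat one coordinate. Indeed, one may condition on the last coordinates of $X$ and $Y$, apply induction to the others, and then apply the one-coordinate case to the conditional means of $U$ and $V$.

We may assume $\EE U=\EE V=1$, and write $U(x)=1+u(x-p)$ and $V(x)=1+v(x-p)$. If $uv\ge0$, then $\EE[U(X)V(Y)]=1+ruvp(1-p)\ge1$, and Jensen's inequality applies. Otherwise, since $(X,Y)$ is exchangeable, assume $u>0>v$. Put $c=|uv|p(1-p)$. With all functions evaluated at $X$,
\begin{align*}
\EE(UV)^q&\ge1+q(\EE UV-1)=1-qc,\\
\EE U^q&\ge1+\tbinom q2p(1-p)^2u^2\ge1+\tfrac{q(q-1)}4p(1-p)u^2,\\
\EE V^q&\ge(\EE V^2)^{q/2}\ge1+\tfrac q2p(1-p)v^2.
\end{align*}
The second line uses $t^q\ge1+q(t-1)+\binom q2(t-1)_+^2$ for $t\ge0$. By the AM--GM inequality,
\[
\EE U^q\,\EE V^q\ge1+qc\sqrt{(q-1)/2}\ge1+\frac{qc}{1-r}.
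\]
Hence $\EE[U(X)^qV(Y)^q]=r\,\EE(UV)^q+(1-r)\,\EE U^q\,\EE V^q\ge1+(1-r)qc\ge1$.
\end{proof}

\begin{Lemma}\label{reverse}
Let $\PP_1'$ be the alternative with the same $d$ and with $\theta$ replaced by $\theta'\in(\theta,1)$. If $\PP_1'\lhd\PP_0$, then $\PP_0\lhd\PP_1$.
\end{Lemma}

\begin{proof}
Let $L'=d\PP_1'/d\PP_0$ and $B=\{L'\ge1/2\}$. Then $\PP_1'(B^c)=\EE_0[L'\one_{B^c}]\le1/2$, so contiguity gives $\liminf_n\PP_0(B)>0$.

Put $r=\theta/\theta'$. An $r$-copy of a sample from $\PP_1'$ has law $\PP_1$, because
\[
rp(1+\theta'h_e(\sigma))+(1-r)p=p(1+\theta h_e(\sigma)).
\]
Now let $X\sim\PP_0$, and let $Y$ be an $r$-copy of $X$. For every event $F$, Lemma \ref{rhc} with $U=\one_B$ and $V=\one_F$ gives
\[
\PP_1(F)=\EE[L'(X)\one_F(Y)]\ge\tfrac12\PP(X\in B,\,Y\in F)\ge\tfrac12\big(\PP_0(B)\PP_0(F)\big)^q,
\]
where $q$ depends only on $r$. Thus $\PP_1(F_n)\to0$ implies $\PP_0(F_n)\to0$.
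\end{proof}

The strict inequality $\kappa<\gamma_m/2$ persists when $\theta$ is increased slightly. The first direction therefore holds for some $\theta'>\theta$, and Lemma \ref{reverse} gives $\PP_0\lhd\PP_1$. This proves Part 1.\qed

\subsection{Proof of Theorem \ref{main}, Parts 2 and 3.}

The test that rejects when $L>1$ minimizes the sum of the two error probabilities. It is therefore enough to find tests whose limiting errors are arbitrarily small.

\begin{proof}[Proof of Part 2]
Fix $\ell\ge3$. A \emph{loose cycle} consists of hyperedges $e_1,\dots,e_\ell$ and distinct vertices $v_1,\dots,v_\ell$, indexed modulo $\ell$, where $e_i$ contains $v_i$, $v_{i+1}$ and $m-2$ vertices that lie in no other $e_j$. There are $(1+o(1))n^{\ell(m-1)}/(2\ell\,((m-2)!)^\ell)$ possible loose cycles. Let $X$ count those present in $A$.

By (\ref{h}), averaging $h_{e_i}(\sigma)$ over the labels of the $m-2$ private vertices leaves $\sigma_{v_i}\sigma_{v_{i+1}}$. Under $H_1$, a given cycle is thus present with probability
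\[
p^\ell\,\EE\prod_{i=1}^\ell(1+\theta\sigma_{v_i}\sigma_{v_{i+1}})=p^\ell(1+\theta^\ell).
\]
With $\mu=d/(m-2)!$, so that $\kappa=\mu\theta^2$, we obtain
\[
\EE_0X\to\frac{\mu^\ell}{2\ell},\qquad\EE_1X\to\frac{\mu^\ell(1+\theta^\ell)}{2\ell}.
\]

Under either hypothesis, vertex-disjoint cycles occur independently. Suppose that $C\ne C'$ share a vertex, and that $j\ge1$ hyperedges of $C'$ are \emph{new}, meaning not in $C$. The sets $e_i'\setminus\{v_i'\}$ partition the vertices of $C'$, and a vertex outside $C$ can lie only in the sets with $e'_i$ new. One of these $j$ sets contains a vertex of $C$. This is clear if $j=\ell$. If $j<\ell$, some new $e_i'$ is followed by a hyperedge of $C$, and $v_{i+1}'$ is such a vertex.

Hence $C\cup C'$ has $\ell+j$ hyperedges and at most $(m-1)(\ell+j)-1$ vertices. The expected number of such pairs in $A$ is $O(1/n)$. It follows that, under either hypothesis,
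\[
\operatorname{Var}X\le\EE X+O(1/n)\le\mu^\ell/\ell+o(1).
\]
Reject $H_0$ when $X$ exceeds the midpoint of the two means. Half the gap between them tends to $(\mu\theta)^\ell/(4\ell)$. By Chebyshev's inequality, each error probability is at most $16\ell\kappa^{-\ell}+o(1)$. Since $\kappa>1$, this is arbitrarily small for large $\ell$.
\end{proof}

\begin{proof}[Proof of Part 3]
Let $\phi(t)=(1+t)\log(1+t)-t$. Under $\PP_\sigma$, $\log L_\sigma$ is a sum of independent terms, with means $p\,\phi(\theta h_e(\sigma))+O(p^2)$ and variances $O(p)$. For balanced $\sigma$, the fraction of monochromatic $e$ is $1/M+O(1/n)$, by Lemma \ref{overlap}. So $\log L_\sigma$ has variance $O(n)$ and mean $nD+O(1)$, where
\[
D=\nu\Big[\frac1M\,\phi((M-1)\theta)+\frac{M-1}M\,\phi(-\theta)\Big].
\]
Suppose $D>\log2$. Since $L\ge2^{-n}L_\sigma$, Chebyshev's inequality gives $\PP_\sigma(L>n)\to1$ uniformly over balanced $\sigma$. As $K$ is arbitrary, $\PP_1(L>n)\to1$. On the other hand, $\PP_0(L>n)\le1/n$ by Markov's inequality.

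Finally, set $d=\kappa_0(m-2)!/\theta^2$, so that the SNR is $\kappa_0$, and let $\theta\to0$. Since $\phi(t)=t^2/2+O(|t|^3)$, we have $D\to\beta/2=\kappa_0/(2\gamma_m)>\log2$. Any sufficiently small fixed $\theta$ gives the required pair $a>b>0$.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}.}

All three conditions on $\kappa$ are strict inequalities. By Lemma \ref{reverse}, it suffices to prove $\PP_1\lhd\PP_0$.

For $m=4$, we have $\beta g(\rho)=\kappa(\rho^2/2+\rho^4/12)\le\kappa I(\rho)$. Part 1 follows from (\ref{second}) and Lemma \ref{criterion}.

For Parts 2 and 3, let $Z_\sigma$ count the hyperedges of $A$ that are monochromatic for $\sigma$, and put
\[
G_\sigma=\{Z_\sigma\le\EE_\sigma Z_\sigma+n^{2/3}\}.
\]
Under $\PP_\sigma$, the variance of $Z_\sigma$ is $O(n)$, so $\min_\sigma\PP_\sigma(G_\sigma)\to1$.

\begin{Lemma}\label{tilt}
Put $s=\rho^2/2$, $c_m=(M+1)/(M-1)$ and $\Psi(\rho)=(1-s)^2g(\rho)+c_ms^2$. For balanced $\sigma$ and $\tau$,
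\[
\EE_0[L_\sigma L_\tau\one_{G_\sigma\cap G_\tau}]\le\exp\{n\beta\Psi(\rho)+2Mn^{2/3}I(\rho)+O(1)\}.
\]
\end{Lemma}

\begin{proof}
Let $\alpha=1+(M-1)\theta$, $\delta=M\theta s$ and $w=\alpha-\delta$. Since $s\le1/2$, we have $1\le w\le\alpha$. By Lemma \ref{overlap}, $\EE_\sigma Z_\sigma=n\nu\alpha/M+O(1)$, and likewise for $\tau$. Therefore
\begin{equation}\label{indicator}
\one_{G_\sigma\cap G_\tau}\le\Big(\frac w\alpha\Big)^{Z_\sigma+Z_\tau}\exp\Big\{\Big(\frac{2n\nu\alpha}M+2n^{2/3}\Big)\log\frac\alpha w+O(1)\Big\}.
\end{equation}

Write $h=h_e(\sigma)$ and $t=(1-s)h-s$, and define $h',t'$ from $\tau$ in the same way. The factor of $L_\sigma(w/\alpha)^{Z_\sigma}$ at $e$ equals $1+\theta t$ if $A_e=1$, and $1-p\theta h/(1-p)$ if $A_e=0$. The product of the factors for $\sigma$ and $\tau$ thus has $\PP_0$-mean
\[
1+p\,\theta^2tt'-p\,\theta s(h+h'+2)+O(p^2).
\]
Multiplying over $e$, and using Lemma \ref{overlap} and $\theta s=\delta/M$, we get
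\begin{equation}\label{tilted}
\EE_0\Big[L_\sigma L_\tau\Big(\frac w\alpha\Big)^{Z_\sigma+Z_\tau}\Big]\le\exp\Big\{n\beta(1-s)^2g(\rho)+n\nu\theta^2s^2-\frac{2n\nu\delta}M+O(1)\Big\}.
\end{equation}
Because $w\ge1$,
\[
\alpha\log\frac\alpha w-\delta=\int_w^\alpha\frac{\alpha-x}x\,dx\le\frac{\delta^2}2,\qquad\log\frac\alpha w\le\delta\le MI(\rho).
\]
Combine these bounds with (\ref{indicator}) and (\ref{tilted}). The lemma follows, since $\nu\theta^2s^2+\nu\delta^2/M=\beta c_ms^2$.
\end{proof}

By Lemmas \ref{criterion} and \ref{tilt}, it remains to check that $\beta\sup_{\rho\ne0}\Psi(\rho)/I(\rho)<1$.

\begin{proof}[Proof of Part 2]
Let $m\ge5$. Then $c_m\le4/3$. The coefficient of $\rho^2$ in $g$ is $\gamma_m/2$, which decreases in $m$ and equals $2/3$ at $m=5$. Hence $g(\rho)\le\frac23\rho^2+\frac13\rho^4=\frac43s(1+s)$, and
\[
\Psi(\rho)\le\tfrac43\big[s(1+s)(1-s)^2+s^2\big]\le\tfrac43\big[s(1-s)+s^2\big]=\tfrac43s\le\tfrac43I(\rho).
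\]
So $\beta<3/4$ suffices, which is the condition $\kappa<3\gamma_m/4$.
\end{proof}

\begin{proof}[Proof of Part 3]
Fix $x\in(0,1)$. The ratio $g(\rho)/\rho^2$ is nondecreasing in $|\rho|$, and $s\le\min\{I(\rho),1/2\}$. Treating $|\rho|\le x$ and $|\rho|\ge x$ separately gives
\[
\sup_{\rho\ne0}\frac{\Psi(\rho)}{I(\rho)}\le\max\Big\{\frac{2g(x)}{x^2}+\frac{c_m}2,\ \frac{(1-x^2/2)^2+c_m/4}{I(x)}\Big\}.
\]
As $m\to\infty$, we have $c_m\to1$ and $g(x)\le(1+x)^m/(M-1)\to0$. Letting $x\to1$ afterwards, and using $I(1)=\log2$, we find
\[
\limsup_{m\to\infty}\ \sup_{\rho\ne0}\frac{\Psi(\rho)}{I(\rho)}\le\max\Big\{\frac12,\frac1{2\log2}\Big\}=\frac1{2\log2}.
\]
Thus $\beta<(2-\varepsilon)\log2$ suffices for all $m\ge m_0(\varepsilon)$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BMNN}
Banks, J., Moore, C., Neeman, J. and Netrapalli, P. (2016). Information-theoretic thresholds for community detection in sparse networks. \emph{Conference on Learning Theory}. arXiv:1607.01760.

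\bibitem{GPa}
Gu, Y. and Pandey, A. (2024). Community detection in the hypergraph stochastic block model and reconstruction on hypertrees. \emph{Conference on Learning Theory}. arXiv:2402.06856.

\bibitem{GP}
Gu, Y. and Polyanskiy, Y. (2023). Weak recovery threshold for the hypergraph stochastic block model. \emph{Conference on Learning Theory}. arXiv:2303.14689.

\bibitem{J95}
Janson, S. (1995). Random regular graphs: asymptotic distributions and contiguity. \emph{Combin. Probab. Comput.} \textbf{4}, 369--405.

\bibitem{MNS}
Mossel, E., Neeman, J. and Sly, A. (2015). Reconstruction and estimation in the planted partition model. \emph{Probab. Theory Related Fields} \textbf{162}, 431--461.

\bibitem{MOS}
Mossel, E., Oleszkiewicz, K. and Sen, A. (2013). On reverse hypercontractivity. \emph{Geom. Funct. Anal.} \textbf{23}, 1062--1097. arXiv:1108.1210.

\bibitem{MSS}
Mossel, E., Sly, A. and Sohn, Y. (2024). Weak recovery, hypothesis testing, and mutual information in stochastic block models and planted factor graphs. arXiv:2406.15957.

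\bibitem{PWB}
Perry, A., Wein, A. S. and Bandeira, A. S. (2020). Statistical limits of spiked tensor models. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{56}, 230--264. arXiv:1612.07728.

\bibitem{YLFS}
Yuan, M., Liu, R., Feng, Y. and Shang, Z. (2022). Testing community structure for hypergraphs. \emph{Ann. Statist.} \textbf{50}, 147--169. arXiv:1810.04617.

\end{thebibliography}

\end{document}
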